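\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\wt}{wt}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Linearized Reed--Solomon Codes over Finite\\Chain Rings Are MSRD: A Proof by Shortening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work, a short proof is given of the theorem of Mart{\'i}nez-Pe\~{n}as and Puchinger that linearized Reed--Solomon codes over finite chain rings are free and have maximum sum-rank distance (MSRD). One step of Gaussian elimination shows that shortening such a code at a coordinate gives a code of the same family, and the theorem follows by induction on the dimension. The proof uses no skew polynomials, no bound on roots and no reduction to the residue field, and it does not assume the case of finite fields. Finally, the results on roots, interpolation and extended Moore matrices that support the original proof are recovered as corollaries.
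\end{abstract}

\section{Introduction} \label{sec intro}

\IEEEPARstart{T}{he} sum-rank weight of a tuple of matrices is the sum of their ranks. It measures errors in multishot Network Coding \cite{multishot} and diversity in Space-Time Coding \cite{lu-kumar}. Codes that meet the Singleton bound for this weight are called maximum sum-rank distance (MSRD) codes. The main examples over fields are linearized Reed--Solomon codes \cite{linearizedRS}, a family with Reed--Solomon codes at one end and Gabidulin codes at the other. These two special cases were studied over rings in \cite{quintin} and \cite{kamche}, respectively. Mart{\'i}nez-Pe\~{n}as and Puchinger then defined the whole family over finite chain rings, and proved that its members are free and MSRD \cite[Th. 5]{source}.

Their proof starts from the bound of Lam and Leroy \cite{lam, lam-leroy} on the roots of a skew polynomial over a field. That bound is lifted to the ring and used to build annihilator polynomials, and from them a Lagrange basis. The Lagrange basis inverts the square extended Moore matrices, which shows that the codes are MDS. A comparison of the Hamming and sum-rank metrics completes the argument.

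The shortest alternative that we can assemble from the literature has three stages. The first is to prove the root bound over fields, for which see also \cite{gopi}. The second is to deduce the field case by rank--nullity, as in \cite[Sec. 1.3]{caruso-durand}. The third is to pass from the ring to its residue field through the socle of the code, adapting what \cite{kalachi} does for the rank metric. The third stage is there because the first two fail in the presence of zero divisors. For instance, multiplication by $3$ on $\mathbb{Z}_9$ is given by a polynomial of degree $0$, yet its kernel and its image both have rank $1$.

In this work, we replace these stages by one induction, carried out over the ring itself. Instead of counting the roots of a polynomial, we keep track of the linear independence of the evaluation points. A codeword of weight less than the length has a zero entry after a change of basis, so it belongs to a shortened code. That code is again a linearized Reed--Solomon code, with length and dimension both smaller by one. Checking this only requires the kernels of maps of the form $y \mapsto a\sigma(y) - by$, and each of them is found in one line.

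The elimination step is not new. It is the classical row reduction of Vandermonde and Moore matrices. In the language of \cite{lam, lam-leroy} it is right division by a linear factor, and over a field our induction is a close relative of the inductive proof of the root bound. The same linear factors occur in \cite[Th. 2]{source}, where the root bound is used to show that the pivots are units. Over finite fields, Astore, Borello and Couvreur showed, for use in cryptanalysis, that shortening a linearized Reed--Solomon code on an entire block gives another one \cite[Sec. 5.1]{astore}; shortening is also considered in \cite{hormann}. Our contribution is to check directly, over a chain ring, that the step preserves the hypotheses of the theorem, and to show that nothing more is needed.

The manuscript is arranged in four further sections. Sections \ref{sec preliminaries} and \ref{sec metric} recall the rings and the metric. The only facts that we quote without proof are those needed to state the theorem, namely the basic description of the ring extension and the Smith normal form. Section \ref{sec moore} contains the elimination step. In Section \ref{sec LRS}, we prove the theorem and deduce from it the auxiliary results \cite[Th. 1, 3 and 4]{source}.

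\section*{Notation}

Rings are commutative and have an identity. We write $S^*$ for the group of units of a ring $S$, and $[n] = \{1, 2, \ldots, n\}$. Vectors are rows. The block-diagonal matrix with blocks $\mathbf{A}_1, \ldots, \mathbf{A}_\ell$ is written $\diag(\mathbf{A}_1, \ldots, \mathbf{A}_\ell)$.

\section{Preliminaries on Chain Ring Extensions} \label{sec preliminaries}

We work in the setting of \cite[Sec. II]{source}, for which the standard reference is \cite{mcdonald}. Let $R$ be a \textit{finite chain ring}, that is, a finite ring whose ideals are totally ordered by inclusion. Its maximal ideal has a nilpotent generator $\pi$. Let $r \geq 1$ be minimal with $\pi^r = 0$. If $R$ is a field, then $\pi = 0$, $r = 1$ and $\pi^0 = 1$.

Let $S = R[x]/(H)$, where $H$ is monic of degree $m$ and irreducible modulo $\pi$. Then $S$ is a free $R$-module of rank $m$ and a local ring with $S^* = S \setminus \pi S$. We fix a generator $\sigma$ of the Galois group of $S$ over $R$. It is a ring automorphism of $S$ with
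\begin{equation}
\{ z \in S \mid \sigma(z) = z \} = R .
\label{eq fixed ring}
\end{equation}

The next lemma is how we will deal with zero divisors.

\begin{lemma} \label{lemma ring}
Let $y \in S$.
\begin{enumerate}
\item
We have $y = \lambda u$ for some $\lambda \in R$ and $u \in S^*$.
\item
If $y$ belongs to an $R$-linearly independent family, then $y \in S^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y = 0$, then $y = 0 \cdot 1$. Otherwise write $y = \pi^e u$ with $e$ as large as possible, so that $u \notin \pi S$. This proves Item 1. Item 2 holds because $\pi^{r-1} \neq 0$ annihilates every non-unit.
\end{proof}

\section{The Sum-Rank Metric on Finite Chain Rings} \label{sec metric}

Expanding the entries of $\bc \in S^t$ as columns in an $R$-basis of $S$ gives a matrix in $R^{m \times t}$. This matrix factors as $\mathbf{P}\mathbf{D}\mathbf{Q}$, with $\mathbf{P}$ and $\mathbf{Q}$ invertible over $R$ and $\mathbf{D} \in R^{m \times t}$ diagonal (the \textit{Smith normal form}). The number of non-zero entries of $\mathbf{D}$ depends only on $\bc$, and is the \textit{rank} $\rk(\bc)$, see \cite[Sec. III]{kamche}.

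Given a length partition $n = n_1 + \cdots + n_\ell$, we split $\bc \in S^n$ into blocks $\bc_i = (c_{i,1}, \ldots, c_{i,n_i})$, for $i \in [\ell]$. We allow empty blocks, which have rank $0$.

\begin{definition} [\textbf{Sum-rank metric and MSRD codes \cite{source}}] \label{def metric}
The \textit{sum-rank weight} of $\bc \in S^n$ is $\wt_{SR}(\bc) = \sum_{i=1}^\ell \rk(\bc_i)$. For a code $\cC \subseteq S^n$, let $\dd_{SR}(\cC)$ be the least weight of a difference of two distinct codewords. A code of size $|S|^k$, with $k \in [n]$, is \textit{MSRD} if $\dd_{SR}(\cC) = n-k+1$.
\end{definition}

Let $\mathcal{G}$ be the group of matrices $\diag(\mathbf{A}_1, \ldots, \mathbf{A}_\ell)$ with each $\mathbf{A}_i \in R^{n_i \times n_i}$ invertible. The following properties can be read off the definition.

\begin{lemma} \label{lemma weight}
Let $\bc \in S^n$.
\begin{enumerate}
\item
The weight of $\bc$ does not change if we multiply $\bc$ by a matrix in $\mathcal{G}$, or if we delete a zero entry.
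\item
If $\wt_{SR}(\bc) < n$, then $\bc\mathbf{A}$ has a zero entry for some $\mathbf{A} \in \mathcal{G}$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to treat one block, with matrix $\mathbf{P}\mathbf{D}\mathbf{Q}$. An invertible factor on the right is absorbed by $\mathbf{Q}$, and an extra zero entry only adds a zero column to $\mathbf{D}$. If the rank is less than the length, then $\mathbf{D}$ has a zero column, and so does $\mathbf{P}\mathbf{D}$. Hence we may take $\mathbf{A} = \mathbf{Q}^{-1}$.
\end{proof}

\section{Elimination in Extended Moore Matrices} \label{sec moore}

We first recall the condition on the evaluation points. For $a \in S$ and $u \in S^*$, write $a^u = \sigma(u) a u^{-1}$.

\begin{definition} [\textbf{MSRD property \cite{source}}] \label{def property}
Let $\ba = (a_1, \ldots, a_\ell) \in (S^*)^\ell$ and $\bbeta \in S^n$. The pair $(\ba, \bbeta)$ has the \textit{MSRD property} if
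\begin{enumerate}
\item
$a_i - a_j^u \in S^*$ whenever $u \in S^*$ and $1 \leq i < j \leq \ell$, and
\item
the entries of each block $\bbeta_i$ are $R$-linearly independent.
\end{enumerate}
\end{definition}

Since $a_i^u - a_j^v = \sigma(u)u^{-1}(a_i - a_j^{v/u})$, Item 1 has the symmetric form
\begin{equation}
a_i^u - a_j^v \in S^*, \quad \textrm{for all } u,v \in S^* \textrm{ and } i \neq j.
\label{eq symmetric}
\end{equation}

\begin{definition} [\textbf{Extended Moore matrices \cite{linearizedRS, source}}] \label{def moore}
Given $\ba$, let $\cD : S^n \longrightarrow S^n$ replace each entry $c_{i,j}$ by $a_i \sigma(c_{i,j})$. For $\bbeta \in S^n$ and $k \geq 0$, the \textit{extended Moore matrix} $\bM_k(\ba, \bbeta) \in S^{k \times n}$ has rows
$$ \bbeta, \ \cD(\bbeta), \ \ldots, \ \cD^{k-1}(\bbeta). $$
\end{definition}

The map $\cD$ is additive and preserves zero entries. It also satisfies $\cD(b\bc) = \sigma(b)\cD(\bc)$ for $b \in S$, and $\cD(\bc\mathbf{A}) = \cD(\bc)\mathbf{A}$ for $\mathbf{A} \in \mathcal{G}$.

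We now clear one column of $\bM_k(\ba,\bbeta)$ below the first row, and show that what remains is a matrix of the same kind.

\begin{lemma} [\textbf{Elimination}] \label{lemma elimination}
Let $(\ba, \bbeta)$ have the MSRD property. Choose an entry $\gamma = \beta_{s,t}$, which is a unit by Lemma \ref{lemma ring}, and set
$$ b = a_s^\gamma \quad \textrm{and} \quad \bbeta' = \cD(\bbeta) - b\bbeta. $$
\begin{enumerate}
\item
For each $k \geq 1$, there is an invertible $\mathbf{U} \in S^{k \times k}$ with
$$ \bM_k(\ba,\bbeta) = \mathbf{U} \begin{pmatrix} \bbeta \\ \bM_{k-1}(\ba,\bbeta') \end{pmatrix}. $$
\item
We have $\beta'_{s,t} = 0$. If $\bbeta'' \in S^{n-1}$ is $\bbeta'$ with this entry deleted, then $(\ba, \bbeta'')$ has the MSRD property.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\cD^h(\bbeta') = \cD^{h+1}(\bbeta) - \sigma^h(b)\cD^h(\bbeta)$ for $h \geq 0$, the two lists of rows in Item 1 are related by a triangular matrix with ones on the diagonal.

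For Item 2, note that $\beta'_{i,j} = L_i(\beta_{i,j})$, where $L_i : S \longrightarrow S$ is the $R$-linear map $L_i(y) = a_i\sigma(y) - by$. For $z \in S$, $\lambda \in R$ and $u \in S^*$, we have
\begin{align}
L_s(\gamma z) & = a_s \sigma(\gamma) \, (\sigma(z) - z), \label{eq same block} \\
L_i(\lambda u) & = (a_i^u - a_s^\gamma) \, \lambda u. \label{eq other block}
\end{align}
By (\ref{eq same block}) and (\ref{eq fixed ring}), the kernel of $L_s$ is $R\gamma$. Thus $\beta'_{s,t} = 0$, and $L_s$ is injective on the $R$-span of the other entries of $\bbeta_s$, as this span meets $R\gamma$ only in $0$. For $i \neq s$, the map $L_i$ is injective by (\ref{eq other block}) and (\ref{eq symmetric}), because every element of $S$ has the form $\lambda u$ (Lemma \ref{lemma ring}). Injective $R$-linear maps preserve linear independence, so each block of $\bbeta''$ has $R$-linearly independent entries.
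\end{proof}

\begin{example} \label{ex elimination}
We use the running example of \cite{source}, in which $R = \mathbb{Z}_9$, $S = R[\alpha]$, $\alpha^2 = -1$, $\sigma(\alpha) = -\alpha$, $\ba = (1, 1+\alpha)$ and $\bbeta = (1, \alpha \mid 1, \alpha)$. Choosing $\gamma = \beta_{1,1}$ gives $b = 1$ and
$$ \bbeta' = \cD(\bbeta) - \bbeta = (0, -2\alpha \mid \alpha, 1 - 2\alpha). $$
Both blocks of $\bbeta'' = (-2\alpha \mid \alpha, 1-2\alpha)$ are linearly independent over $\mathbb{Z}_9$, and the length partition is now $3 = 1 + 2$.
\end{example}

\section{Linearized Reed--Solomon Codes Are MSRD} \label{sec LRS}

In this section, we recall the definition of the codes and prove \cite[Th. 5]{source} in its full generality.

\begin{definition} [\textbf{Linearized Reed--Solomon codes \cite{linearizedRS, source}}] \label{def LRS}
If $(\ba,\bbeta)$ has the MSRD property and $k \in [n]$, the associated \textit{linearized Reed--Solomon code} is
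$$ \cC_k(\ba,\bbeta) = \{ \mathbf{f} \, \bM_k(\ba,\bbeta) \mid \mathbf{f} \in S^k \} \subseteq S^n. $$
\end{definition}

\begin{theorem} \label{th main}
Let $(\ba,\bbeta)$ have the MSRD property and let $k \in [n]$. Then $\cC_k(\ba,\bbeta)$ is free of rank $k$ over $S$, and it is MSRD for the length partition $n = n_1 + \cdots + n_\ell$.
\end{theorem}
\begin{proof}
We show that, for every non-zero $\mathbf{f} \in S^k$, the word $\bc = \mathbf{f} \, \bM_k(\ba,\bbeta)$ satisfies
\begin{equation}
\wt_{SR}(\bc) \geq n-k+1.
\label{eq claim}
\end{equation}
We use induction on $k$, for all length partitions with $n \geq k$ and all pairs with the MSRD property at once. For $k = 0$ there is no non-zero $\mathbf{f}$, hence nothing to prove.

Let $k \geq 1$. If $\wt_{SR}(\bc) = n$, then (\ref{eq claim}) holds. Otherwise, by Lemma \ref{lemma weight}, there is $\mathbf{A} \in \mathcal{G}$ such that
$$ \bc\mathbf{A} = \mathbf{f} \, \bM_k(\ba,\bbeta\mathbf{A}) $$
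has a zero entry and the same weight as $\bc$. The pair $(\ba,\bbeta\mathbf{A})$ has the MSRD property, as the blocks of $\mathbf{A}$ are invertible over $R$. So we may assume that $c_{s,t} = 0$ for some position $(s,t)$.

Apply Lemma \ref{lemma elimination} at this position, and write $\mathbf{f}\mathbf{U} = (g_0, \mathbf{g})$ with $\mathbf{g} \in S^{k-1}$. Then $(g_0,\mathbf{g}) \neq \mathbf{0}$ and
$$ \bc = g_0 \bbeta + \mathbf{g} \, \bM_{k-1}(\ba,\bbeta'). $$
At position $(s,t)$ this reads $0 = g_0\gamma$. Hence $g_0 = 0$ and $\mathbf{g} \neq \mathbf{0}$. Deleting that position turns $\bc$ into $\mathbf{g} \, \bM_{k-1}(\ba,\bbeta'')$ without changing its weight. By induction, this weight is at least $(n-1)-(k-1)+1$, which proves (\ref{eq claim}).

By (\ref{eq claim}), a non-zero $\mathbf{f}$ gives a non-zero $\bc$. Thus the code is free of rank $k$, and its minimum distance is at least $n-k+1$. Since it has $|S|^k$ codewords, two of them agree in the first $k-1$ positions. Their difference has weight at most $n-k+1$ by Lemma \ref{lemma weight}, so equality holds.
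\end{proof}

When $R$ is a field, this is a proof of the finite-field case of \cite[Th. 4]{linearizedRS}. When $\ell = 1$ and $a_1 = 1$, it is a proof of the chain-ring case of \cite[Th. 3.24]{kamche} on Gabidulin codes.

To conclude, we recover the main tools of the original proof, which \cite{source} also uses for decoding. Following that work, for a skew polynomial $F = \sum_{h=0}^d F_h x^h$ over $S$ and $a \in S$, let $F_a : S \longrightarrow S$ be the map $\sum_{h=0}^d F_h (a\sigma)^h$, where powers denote composition. The values $F_{a_i}(\beta_{i,j})$ are then the entries of $(F_0, \ldots, F_d) \, \bM_{d+1}(\ba,\bbeta)$.

The first corollary gives \cite[Th. 3, Th. 4 and Cor. 1]{source}.

\begin{corollary} \label{cor interpolation}
If $(\ba,\bbeta)$ has the MSRD property, then $\bM_n(\ba,\bbeta)$ is invertible. Hence, for each $\bc \in S^n$, exactly one $F$ of degree less than $n$ satisfies $F_{a_i}(\beta_{i,j}) = c_{i,j}$ for all $i,j$. Moreover, exactly one monic $F$ of degree $n$ satisfies $F_{a_i}(\beta_{i,j}) = 0$ for all $i,j$.
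\end{corollary}
\begin{proof}
By (\ref{eq claim}), the linear map $\mathbf{f} \mapsto \mathbf{f} \, \bM_n(\ba,\bbeta)$ is injective on the finite set $S^n$, hence bijective. For the last claim, interpolate $\bc = -\cD^n(\bbeta)$ and add $x^n$.
\end{proof}

The second corollary is \cite[Th. 1]{source} when $F$ is monic, and it is the Lam--Leroy bound for finite fields when $\pi = 0$.

\begin{corollary} \label{cor roots}
Let $(\ba,\bbeta)$ have the MSRD property, and let $F$ have a coefficient in $S^*$. If $F_{a_i}(\beta_{i,j}) \in \pi S$ for all $i,j$, then $n \leq \deg(F)$.
\end{corollary}
\begin{proof}
Let $d = \deg(F)$. The vector $\mathbf{f} = \pi^{r-1}(F_0, \ldots, F_d)$ is non-zero and $\mathbf{f} \, \bM_{d+1}(\ba,\bbeta) = \mathbf{0}$. If $d + 1 \leq n$, this contradicts (\ref{eq claim}).
\end{proof}

\end{document}
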